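\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\covol}{\mathrm{covol}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

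\title{Counting integral representations of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irreducible lattice in a semisimple Lie group of higher rank has $\exp(\Theta(d^2))$ integral representations of dimension $d$. The congruence subgroup property is not assumed. The proof combines a $p$-adic volume estimate with bounds for torsion in cohomology. We also show that an irreducible algebraic representation of dimension $d$ of an arithmetic group, such as a symmetric power representation of $\SL_2(\Z)$, contains $\exp(\Theta(d^2))$ isomorphism classes of stable lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group, and let $R_d(\Gamma)$ be the number of conjugacy classes of homomorphisms $\Gamma \to \GL_d(\Z)$. This paper concerns the growth of $R_d(\Gamma)$ for groups such as $\SL_3(\Z)$. The complex representations of these groups have been counted with some precision, usually under the congruence subgroup property \cite{LM}, \cite{LL}, \cite{AA}. Over $\Z$ one must also count the stable lattices in each rational representation. By the Jordan--Zassenhaus theorem they fall into finitely many classes. They have been described when the reduction mod $p$ is irreducible or multiplicity free \cite{Pl}, \cite{EL}, and in small examples \cite{OTW}. Their number has also been studied for a fixed $p$-adic representation as the coefficient field grows \cite{Su}. To our knowledge its order of growth with the dimension has remained open, even for the symmetric powers of $\SL_2(\Z)$. Here we determine it, and with it the order of $\log R_d(\Gamma)$.

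\begin{theorem}\label{main}
Let $\Gamma$ be an irreducible lattice in a connected linear semisimple real Lie group without compact factors, of real rank at least $2$. There are constants $0<c<C$ such that, for all large $d$,
$$e^{c\,d^2} \leq R_d(\Gamma) \leq e^{C d^2}.$$
\end{theorem}

The main step is a quantitative Jordan--Zassenhaus theorem, in which the rank plays no role. Let $G \neq 1$ be a connected, simply connected, semisimple group over $\Q$. Consider the hypothesis
\begin{equation}\tag{$\star$}\label{hyp}
\begin{gathered}
\Gamma \text{ is finitely generated and has a subgroup of finite index } \Gamma' \subset G(\Q) \\
\text{whose closure in } G(\A_f) \text{ is compact and open.}
\end{gathered}
\end{equation}
By strong approximation \cite[Thm. 7.12]{PR}, it holds for arithmetic subgroups of $G(\Q)$ if no $\Q$-simple factor of $G$ is compact over $\R$. A finite dimensional representation $V$ of $\Gamma$ over $\Q$ is \emph{virtually algebraic} if it agrees with an algebraic representation of $G$ on a subgroup of finite index of $\Gamma'$. This need not be a congruence subgroup. Let $h(V)$ be the number of isomorphism classes of $\Gamma$-stable $\Z$-lattices in $V$.

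\begin{theorem}\label{classno}
Assume \eqref{hyp}. There are constants $0<c<C$ with the following properties.
\begin{enumerate}
\item[(i)] $\log h(V) \leq C(\dim V)^2$, for every virtually algebraic $V$.
\item[(ii)] If $\Gamma = \Gamma'$, then $\log h(V) \geq c\,(\dim V)^2$, for every irreducible algebraic representation $V$ of $G$ over $\Q$ of sufficiently large dimension.
\end{enumerate}
\end{theorem}

Up to scaling there are ten $\SL_2(\Z)$-stable lattices of binary cubic forms \cite{OTW}. In large degree we get:

\begin{cor}
The number of $\SL_2(\Z)$-stable lattices in the space of binary forms of degree $r$, up to scaling, is $\exp(\Theta(r^2))$.
\end{cor}

El Maazouz and Lerario \cite{EL} pose the problem of finding the $\GL_n(\Z_p)$-stable lattices in a Schur module $S_\lambda(\Q_p^n)$, or equivalently its invariant Gaussian measures. They show that up to scaling there are finitely many, and only one if $\lambda$ is a $p$-core. For arbitrary $\lambda$ we get:

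\begin{cor}\label{schur}
Fix $n \geq 2$, a prime $p$ and an open subgroup $H$ of $\GL_n(\Z_p)$. As $d = \dim S_\lambda(\Q_p^n) \to \infty$, the number of $H$-stable lattices in $S_\lambda(\Q_p^n)$, up to scaling, is $\exp(\Theta(d^2))$.
\end{cor}

\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item By Serre's open image theorem, Corollary~\ref{schur} counts the Galois stable lattices in the symmetric powers of the $p$-adic Tate module of a non-CM elliptic curve over a number field.
\item The classification of finite simple groups is used in Proposition~\ref{finitetriv}. It is not needed if $\Gamma=\Gamma'$ and $V$ is algebraic, so the two corollaries do not depend on it.
\item We do not determine the best constants, and we do not know whether $d^{-2}\log R_d(\Gamma)$ converges.
\end{itemize}
\end{remark}

The lower bounds are elementary, and the work lies in the upper bounds. The usual proof of the Jordan--Zassenhaus theorem traps the lattices between $L$ and $fL$, where $f$ is the conductor of the order spanned by $\Gamma$. This leads to a bound of the shape $f^{O(d^2)}$, and $f$ is unbounded as $V$ varies. We use instead the following inequality, in which no conductor appears.

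\begin{theorem}\label{local}
Let a finitely generated group $\Gamma$ act on a finite dimensional $\Q_p$-vector space $V$, preserving a lattice $L_0$. Let $a = \dim_{\F_p} \End_\Gamma\big((L_0/pL_0)^{\mathrm{ss}}\big)$. Then
$$\sum_{L} \frac{1}{|H^1(\Gamma, \End\, L)_{\tors}|} \leq 16^{a},$$
where $L$ runs over the isomorphism classes of $\Gamma$-stable $\Z_p$-lattices in $V$.
\end{theorem}

It is proved in \S\ref{sec-local} by adding up the volumes of conjugacy classes. The method comes from the bounds for $p$-adic volumes in terms of degrees in \cite{Oe}, \cite{KL}. The closest earlier result that we know is Eisele's finiteness theorem for lattices without self-extensions \cite{Ei}.

To multiply the inequality over all primes, we must control both the torsion and the exponents $a$. For a virtually algebraic $V$, let $t_p(V)$ be the number of trivial Jordan--H\"older (JH) factors in the reduction of $V$ mod $p$. The exponent $a$ at $p$ is at most $t_p(\End\, V)$. Thus both quantities are handled by the next theorem, from which the main results are deduced in \S\ref{sec-count}.

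\begin{theorem}\label{key}
Assume \eqref{hyp}. There is a constant $C$ such that, for every virtually algebraic $V$ and every $\Gamma$-stable lattice $M \subset V$,
\begin{enumerate}
\item[(i)] $\log |H^1(\Gamma, M)_{\tors}| \leq C \dim V$,
\item[(ii)] $\sum_p t_p(V) \leq C \dim V$, if $V^\Gamma = 0$.
\end{enumerate}
\end{theorem}

For $\Sym^{2k}$ and certain cocompact arithmetic Kleinian groups, Marshall and M\"uller \cite{MM} proved (i) with the bound $O(k \log k)$, also by working one prime at a time. For Theorem~\ref{main} the logarithm cannot be afforded. A torus alone bounds the contribution of $p$ by about $\dim V \cdot (\log p)/p$, and the sum of these bounds diverges. In \S\ref{sec-comb} we construct an element of $\Z_p[\SL_2(\Z_p)]$ which replaces $p$ by $p^2$ in the denominator. Finite quotients of $\Gamma$, about which nothing is assumed, are treated in \S\ref{sec-finite}. The two kinds of estimates are combined in \S\ref{sec-key}.

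\section{Basics}\label{sec-basics}

We write $A \ll B$ if $A \leq CB$ for a constant $C$ depending only on the data in \eqref{hyp}. In particular $C$ never depends on a prime or on a representation. For each $p$ we fix an embedding $\bar\Q \to \bar\Q_p$, and we let $v$ be the valuation with $v(p)=1$. We put $V_p = V \otimes \Q_p$ and $M_p = M \otimes \Z_p$.

\subsection{Good primes}
Assume \eqref{hyp}. Extend $G$ to a semisimple group scheme $\sG$ away from finitely many primes. Fix a $\Q$-basis $\{X_i\}$ of $\mathrm{Lie}\, G$, and write the Casimir element as $\sum c_{ij}X_iX_j$. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. We choose a finite set of \emph{bad} primes, containing $2$ and $3$, such that the remaining \emph{good} primes satisfy:
\begin{itemize}
\item the closure of $\Gamma'$ contains $\prod_{p \text{ good}} \sG(\Z_p)$,
\item the $X_i$ and the $c_{ij}$ are $p$-integral,
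\item $\sG_{\Z_p}$ has a Borel pair, and there is a homomorphism $\varphi: \SL_2 \to \sG_{\Z_p}$ whose restriction to the diagonal torus is $2\rho^\vee$.
\end{itemize}
For the last condition, note that the quasi-split inner form of $G$ has a principal $\SL_2$ over $\Q$, and that an integral model of this form is isomorphic to $\sG$ over $\Z_p$ for almost all $p$. We write $\sU$ for the unipotent radical of the Borel subgroup.

For good $p$, let $K_p = \sG(\Z_p)$ and let $K_p^+$ be the kernel of reduction mod $p$. For bad $p$, let $K_p = K_p^+$ be an open subgroup of $G(\Q_p)$ lying both in the closure of $\Gamma'$ and in the level $p^2$ congruence subgroup of a Chevalley model of $G$ over a splitting field. In both cases $K_p^+$ is a normal pro-$p$ subgroup of $K_p$, and
\begin{equation}\label{trivial}
\begin{gathered}
\text{every irreducible representation } W \text{ of } G \text{ over } \bar\Q_p \text{ has a lattice } L_W \\ \text{on which } K_p^+ \text{ acts trivially mod } 2p.
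\end{gathered}
\end{equation}
Here and below, lattices in representations over $\bar\Q_p$ are taken over the ring of integers $\sO$ of a large enough finite extension of $\Q_p$. Put $K = \prod_p K_p$ and $\Gamma_0 = \Gamma' \cap K$. Then $\Gamma_0$ has finite index in $\Gamma$, and its profinite completion $\widehat\Gamma_0$ surjects onto $K$.

If $W$ has highest weight $\lambda$, we set $n(W) = \max_{\beta>0}\langle \lambda+\rho, \beta^\vee\rangle$. For a good prime $p$, the representations $W$ with $n(W) \leq p$ have irreducible, pairwise non-isomorphic reductions as $\sG(\F_p)$-modules \cite[II.5.6]{Ja}, \cite[Thm. 13.3]{St}.

\subsection{Virtually algebraic representations}\label{va}
Let $V$ agree with $\alpha : G \to \GL(V)$ on a normal subgroup $\Gamma_1$ of finite index in $\Gamma_0$. For $\gamma \in \Gamma_0$, write the action of $\gamma$ as $\alpha(\gamma)\sigma(\gamma)$. Then $\sigma(\gamma)$ centralizes $\alpha(\Gamma_1)$, hence $\alpha(G)$, since $\Gamma_1$ is Zariski dense. So $\sigma$ is a homomorphism onto a finite group $F \subset \GL(V)$, and $\Gamma_0$ has Zariski dense image in $G \times F$.

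It follows that $V$ is semisimple for $\Gamma_0$, and hence for $\Gamma$. Its constituents over $\bar\Q$, for $\Gamma_0$, have the form $W \otimes \tau$, with $W$ and $\tau$ irreducible representations of $G$ and $F$. The action on $V_p$ extends continuously to $\widehat\Gamma_0$ by $g \mapsto \alpha(g_p)\sigma(g)$, where $g_p \in K_p$ is the image of $g$. This changes neither the stable lattices nor the invariants in their quotients. Subrepresentations, duals and tensor products of virtually algebraic representations are virtually algebraic.

\subsection{Torsion}
Let $M$ be a stable lattice in a representation $V$ of a finitely generated group $\Gamma$, over $\Z$ or $\Z_p$. The cohomology sequence of $0 \to M \to V \to V/M \to 0$ gives
\begin{equation}\label{EM}
\sE(M) := H^1(\Gamma,M)_{\tors} \cong \frac{\{x \in V : \gamma x - x \in M \text{ for all } \gamma \in \Gamma\}}{M + V^\Gamma}.
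\end{equation}
Over $\Z$, the $p$-part of $\sE(M)$ is $\sE(M_p)$. If $V^\Gamma=0$, then $\sE(M) = (V/M)^\Gamma$. If $V'$ is a direct summand of $V$ and $M' = M \cap V'$, then
\begin{equation}\label{subadd}
|\sE(M)| \leq |\sE(M')| \cdot |\sE(M/M')|.
\end{equation}
Indeed, a class in $H^1(\Gamma,M')$ whose image in $H^1(\Gamma,M)$ is torsion is itself torsion, because $H^1(\Gamma,V') \to H^1(\Gamma,V)$ is injective.

Normalize the length of finite $\sO$-modules so that $\sO/\xi$ has length $v(\xi)$. Let a group $H$ act on an $\sO$-lattice $M$, and put $U = M[1/p]$. For an integer $N \geq 0$, let $e_N(H,M)$ be the length of $(p^{-N}M/M)^H$, and let $e_\infty(H,M)$ be the length of $(U/M)^H$. These numbers do not change if $\sO$ is enlarged.

\begin{lemma}\label{devissage}
Let $0 \leq N \leq \infty$.
\begin{enumerate}
\item[(i)] If the $M_i$ are the lattices induced by $M$ on the graded pieces of an $H$-stable filtration of $U$, then $e_N(H,M) \leq \sum_i e_N(H,M_i)$.
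\item[(ii)] If $x$ lies in the augmentation ideal of $\sO[H]$ and has eigenvalues $\xi_i$ on $U$, then $e_N(H,M) \leq \sum_i \min(N, v(\xi_i))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the left exactness of invariants. For (ii), an injective endomorphism $y$ of $M$ has kernel of length $v(\det y)$ on $U/M$. If $N = \infty$, take $y=x$. Otherwise take $y = x + sp^N$, with $s$ in an enlarged $\sO$ chosen so that $v(\xi_i + sp^N) = \min(N,v(\xi_i))$ for all $i$.
\end{proof}

\subsection{Two standard estimates}
Let $B$ be a $\Z_p$-algebra which is free of rank $s$, with additive Haar measure of total mass $1$. Counting units in its semisimple quotient, a product of matrix algebras over finite fields, gives
\begin{equation}\label{units}
\vol(B^\times) \geq (1-1/p)^{s}.
\end{equation}
We also use B\'ezout's inequality \cite[Ex. 12.3.1]{Fu}: an affine algebraic set defined by $k$ equations of degree at most $m$ has at most $m^k$ irreducible components.

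\section{Lattices at one prime}\label{sec-local}

In this section we prove Theorem~\ref{local}. Let $\Lambda \subset \End\, L_0$ be the $\Z_p$-span of the image of $\Gamma$, and write $\Lambda/\mathrm{rad}\,\Lambda = \prod_i \mathrm{M}_{k_i}(\F_{q_i})$. By Azumaya's form of Wedderburn's principal theorem \cite{Az}, there is a subalgebra $S \cong \prod_i \mathrm{M}_{k_i}(\Z_{q_i})$ of $\Lambda$ with $S/pS = \Lambda/\mathrm{rad}\,\Lambda$. Here $\Z_q$ is the unramified extension of $\Z_p$ with residue field $\F_q$.

Every $S$-lattice is a direct sum of column modules, so all $S$-stable lattices in $V$ are isomorphic over $S$. Moreover $L_0/pL_0 \cong (L_0/pL_0)^{\mathrm{ss}}$ over $S$. Hence $B = \End_S(L_0)$ has rank $a$ over $\Z_p$.

Let $\lambda = (\lambda_1, \ldots, \lambda_g)$ be a $\Z_p$-basis of $\Lambda$, and put $\sA = (\End\, L_0)^g$. For each $\Gamma$-stable lattice $L \subset V$, define
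$$Y_L = \{ u^{-1}\lambda u \; : \; u \in B[1/p]^\times, \; uL_0 = L \} \subset \sA.$$
This is a single orbit of the compact group $B^\times$, which acts on $\sA$ by isometries. It is a compact $p$-adic manifold of dimension $m = a - z$, where $z = \dim \End_\Gamma(V)$. If $u^{-1}\lambda u = u'^{-1}\lambda u'$, then $u'u^{-1}$ commutes with $\Gamma$. So non-isomorphic lattices have disjoint orbits.

Let $\mu$ be the canonical measure on $m$-dimensional submanifolds of $\sA$ \cite[\S 3]{Se}. It is defined by giving volume $1$ to $T_y \cap \sA$ in each tangent space $T_y$.

\begin{lemma}\label{orbit}
We have $\mu(Y_L) \geq 2^{-a}\,|\sE(\End\, L)|^{-1}$.
\end{lemma}

\begin{proof}
After conjugating, we may take $L = L_0$. The differential of $u \mapsto u^{-1}\lambda u$ at $1$ is $\delta(x) = \lambda x - x\lambda$, and its kernel on $B$ is $\End_\Gamma(L)$. Let $\iota$ be the index of $\delta(B)$ in $T_\lambda \cap \sA$. Since $\mu$ is $B^\times$-invariant, it is $\iota^{-1}$ times the quotient measure on the orbit. Thus, by \eqref{units},
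$$\mu(Y_L) = \frac{\vol(B^\times)}{\iota \cdot \vol(\End_\Gamma(L)^\times)} \geq \frac{2^{-a}}{\iota}.$$
Now $\iota$ is the order of $\{x \in B[1/p] : \delta(x) \in \sA\}/(B + \End_\Gamma V)$. This group injects into $\sE(\End\, L)$ by \eqref{EM}, because $\End_\Gamma V \subset B[1/p]$ and $B[1/p] \cap \End\, L = B$.
\end{proof}

\begin{lemma}\label{crofton}
If $Y$ is a finite union of orbits $Y_L$, then $\mu(Y) \leq 8^a$.
\end{lemma}

\begin{proof}
For a linear map $\pi : \sA \to \Z_p^m$, let $Y^\pi$ be the open set of those $y \in Y$ for which $\pi$ maps $T_y \cap \sA$ isomorphically onto $\Z_p^m$. As $T_y \cap \sA$ is a direct summand of $\sA$, a fixed $y$ lies in $Y^\pi$ for a proportion $\prod_{i=1}^m (1-p^{-i}) \geq 2^{-a}$ of all $\pi$. By Fubini's theorem, there is a $\pi$ with $\mu(Y^\pi) \geq 2^{-a}\mu(Y)$. The map $\pi : Y^\pi \to \Z_p^m$ is locally a measure preserving isomorphism. It is therefore enough to show that its fibres have at most $4^a$ points.

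For $c \in \Z_p^m$, consider
$$Z_c = \{(u,w) \in (B \otimes \bar\Q_p)^2 \; : \; uw = 1, \; \pi(w\lambda u) = c\}.$$
It is defined by $a+m \leq 2a$ equations of degree at most $2$, so it has at most $4^a$ irreducible components. Let $y = u_0^{-1}\lambda u_0 \in Y^\pi$ lie over $c$. The map $u \mapsto \pi(u^{-1}\lambda u)$ is a submersion at $u_0$, so $Z_c$ has dimension $a-m = z$ at $(u_0,u_0^{-1})$. The closed subset of $Z_c$ on which $w\lambda u = y$ is a translate of the group $(\End_\Gamma V \otimes \bar\Q_p)^\times$. It is irreducible of dimension $z$ and contains $(u_0,u_0^{-1})$, so it is a component of $Z_c$. Distinct $y$ give distinct components.
\end{proof}

Theorem~\ref{local} follows by comparing Lemmas~\ref{orbit} and \ref{crofton}.

\section{Finite groups}\label{sec-finite}

We now prove both parts of Theorem~\ref{key} for finite groups. All constants in this section are absolute. The first proposition is in the spirit of Gabber's bound for torsion in terms of operator norms, see \cite{So}.

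\begin{prop}\label{finitetors}
Let a finite group $F$ act on a $\Q$-vector space $V$, with $V^F = 0$. There is an integer $0 < b \leq 4^{\dim V}$ such that $|(V_p/M)^F|$ divides $b$, for every prime $p$ and every $F$-stable $\Z_p$-lattice $M \subset V_p$.
\end{prop}

\begin{proof}
List the elements of $F$ as $g_1, \ldots, g_k$, and put $A_i = 2 - g_i - g_i^{-1}$. For an invariant inner product on $V \otimes \R$, the $A_i$ are positive semidefinite, of norm at most $4$, and without common kernel. Let $b$ be the leading coefficient, in lexicographic order, of
$$P = \det(s_1A_1 + \cdots + s_kA_k) \in \Z[s_1, \ldots, s_k].$$
The degree of $P$ in $s_1$ is at most the rank of $A_1$. The coefficient of $s_1^{\mathrm{rank}\, A_1}$ is the product of the non-zero eigenvalues of $A_1$ with the determinant of the compression of $\sum_{i \geq 2}s_iA_i$ to $\ker A_1$. The compressed operators have the same three properties. By induction, $0 < b \leq 4^{\dim V}$.

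For each $p$ there is a point $s \in \sO^k$ at which $v(P(s))$ equals the least valuation of a coefficient of $P$. So $v(P(s)) \leq v(b)$, and we conclude by Lemma~\ref{devissage} (ii).
\end{proof}

We need two facts about a non-trivial irreducible character $\psi$ of a quasisimple group of Lie type over $\F_q$. First, $\psi(1) \gg q$, and $\psi(1) \geq q^{r-C}$ for a classical group whose ambient algebraic group has rank $r$ \cite{LS}. Second, if $U$ is the unipotent radical of a Borel subgroup, then
\begin{equation}\label{weyl}
\dim \psi^U \leq \text{the order of the Weyl group}.
\end{equation}
Indeed, if $\psi^U \neq 0$, then $\psi$ occurs in the representation induced from a linear character of the Borel subgroup, and one applies the Bruhat decomposition. The bounds $\psi(1) \gg p$ and \eqref{weyl} also hold for $\sG(\F_p)$, with $p$ good, since it is a product of such groups.

\begin{prop}\label{finitetriv}
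If $\psi$ is a non-trivial irreducible character of a finite group $F$, then $\sum_p t_p(\psi) \ll \psi(1)$.
\end{prop}

\begin{proof}
The number $t_p$ can only increase on restriction to a subgroup $H$, and $t_p(\psi) \leq \dim \psi^H$ if $p \nmid |H|$. We may assume that $\psi$ is faithful. Then a minimal normal subgroup of $F$ has no non-zero fixed vector. If it is an $\ell$-group, then $t_p(\psi) = 0$ for $p \neq \ell$, and we are done. Otherwise it is a product of non-abelian simple groups, and each constituent of $\psi$ restricts on one of the factors to a multiple of a non-trivial irreducible character. So we may assume that $F$ is non-abelian simple. Finitely many such groups may be ignored, which leaves three cases.

\smallskip
\emph{Alternating groups.} Suppose that $\psi$ occurs in the restriction of the character $\chi^\nu$ of $S_n$. Then $\chi^\nu(1) \leq 2\psi(1)$ and $t_p(\psi) \leq t_p(\chi^\nu) + t_p(\chi^\nu \otimes \mathrm{sgn})$. So it suffices to treat $\chi^\nu$, for $\nu \neq (n)$.

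The joint eigenvalues of the Jucys--Murphy elements on $\chi^\nu$ are the content vectors of the standard tableaux of shape $\nu$ \cite{OV}. Hence $t_p(\chi^\nu)$ is at most the number of these tableaux in which every entry $i$ has content $\equiv i-1 \bmod p$. Take such a tableau, with $p$ odd, and let $k+1$ be the least entry outside the first row. It has content $-1$, so $p \mid k+1$.

If $k+1 = n$, then $\nu = (n-1,1)$ and the tableau is unique. It is counted for at most $n-1 = \chi^\nu(1)$ primes. If $k+1<n$, then the entry $k+2$ has content $k$, $0$ or $-2$, and only $0$ is allowed. So the entries up to $k+2$ form one particular tableau of shape $(k,2)$. There are $(k+2)(k-1)/2$ standard tableaux of this shape, all with the same number of extensions to shape $\nu$. Allowing $\chi^\nu(1)$ for $p=2$, we get
$$\sum_p t_p(\chi^\nu) \leq \chi^\nu(1)\Big(2 + \sum_{k \geq 2} \frac{2\log_2(k+1)}{(k+2)(k-1)}\Big) \ll \chi^\nu(1).$$

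\emph{Groups of Lie type over $\F_q$ of bounded rank.} The defining prime contributes at most $\psi(1)$. There are $\ll \log q$ other primes dividing $|F|$, and each contributes $\ll 1$, by \eqref{weyl}. Since $\psi(1) \gg q$, this suffices.

\smallskip
\emph{Classical groups of large rank $r$.} View $\psi$ as a character of $\tilde F = \SL_{r+1}(q)$, $\mathrm{SU}_{r+1}(q)$, $\mathrm{Sp}_{2r}(q)$, $\Omega_{2r+1}(q)$ or $\Omega^\pm_{2r}(q)$. Let $m$ be one of the two odd integers in $[r-4,r-1]$. Put $e = m$ in the linear case and $e = 2m$ otherwise. Let $z$ be the largest divisor of $q^e-1$ which is prime to $q^i - 1$ for all $0<i<e$. Standard properties of cyclotomic polynomials give
$$z \geq \Phi_e(q)/e \geq q^{\sqrt{e}}/(4e).$$

A Singer cycle of $\GL_m(q)$, $\mathrm{GU}_m(q)$, $\mathrm{Sp}_{2m}(q)$ or $\mathrm{SO}^-_{2m}(q)$, according to the type of $\tilde F$, has a subgroup $H$ of order $z$. Let $H$ act trivially on a complement in the natural module of $\tilde F$. This complement has bounded dimension, and $H \subset \tilde F$ since $z$ is prime to $2(q^2-1)$. Every $g \neq 1$ in $H$ acts irreducibly on the natural module of the smaller group. So its centralizer in $\tilde F$ has order at most $q^{r+C}$, and the orthogonality relations give $|\psi(g)| \leq q^{(r+C)/2}$. For $p \nmid z$, it follows that
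$$\frac{t_p(\psi)}{\psi(1)} \leq \frac{\dim \psi^H}{\psi(1)} \leq 8r\,q^{-\sqrt{r-4}} + q^{C' - r/2}.$$
The two values of $z$ are coprime, so this bound holds for all $p$. Only $\ll r^2 \log q$ primes divide $|F|$, and the proposition follows.
\end{proof}

\section{Combinatorial lemmas}\label{sec-comb}

In this section $W$ is a non-trivial absolutely irreducible representation of $G$, of highest weight $\lambda$ and dimension $D$, and $n = n(W) \geq 2$. The \emph{degrees} of $W$ are the $D$ integers $\langle \nu, 2\rho^\vee \rangle$, where $\nu$ runs over the weights with multiplicity.

\begin{lemma}\label{weights}
We have $n \ll D \leq n^{\dim G}$, and all degrees $j$ satisfy $|j| \ll n$. Moreover:
\begin{enumerate}
\item[(i)] The number of degrees in any residue class mod $m$ is $\ll D(1/m + 1/n)$.
\item[(ii)] Under a principal $\SL_2$, the representation $W$ is a sum of $\ll D/n$ symmetric powers $\Sym^r$, each with $r \ll n$.
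\item[(iii)] For any prime $p$ and any $N$, we have $\sum_j \min(N,v(j)) \ll D(1+N/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $[k] = z^{k-1} + z^{k-3} + \cdots + z^{1-k}$. Weyl's character formula gives
$$\Big(\sum_j z^j\Big) \prod_{\beta>0} [\langle \rho,\beta^\vee\rangle] = \prod_{\beta>0}[\langle \lambda+\rho,\beta^\vee\rangle].$$
This yields the upper bounds for $D$ and $|j|$. All coefficients are non-negative integers, so a shift of $\sum_j z^j$ is bounded coefficientwise by the right hand side. The latter is $[n]$ times a Laurent polynomial whose coefficients have sum $\ll D/n$. At most $2n/m+1$ exponents of $[n]$ lie in a given class mod $m$, and (i) follows.

Letting $m \to \infty$, each degree has multiplicity $\ll D/n$. This gives $n \ll D$. It also gives (ii), since the number of summands is the number of degrees equal to $0$ or $1$. For (iii), sum (i) over $m = p, p^2, \ldots, p^N$.
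\end{proof}

\begin{lemma}\label{exponent}
For each prime $p$ there is an integer $N_p \ll 1 + \log_p n$ such that the scalar $p^{N_p}$ lies in the image $\mathfrak{a}$ of the augmentation ideal of $\sO[K_p^+]$ in $\End\, W$.
\end{lemma}

\begin{proof}
Let $g \in K_p^+$ act on $W$ as $1+y$. By \eqref{trivial} and the Cayley--Hamilton theorem, $y^D \in p\,\sO[y]$. If $iD < k \leq (i+1)D$, then $y^k \in p^i\mathfrak{a}$, while $v(k) \leq \lfloor \log_p D \rfloor + i$. As $\mathfrak{a}$ is closed, we get $p^{\lfloor \log_p D\rfloor}\log(1+y) \in \mathfrak{a}$.

Apply this to $g = \exp(p^{\kappa}X_i)$, where $\kappa = 1$ for good $p$, and $\kappa$ is a large constant for bad $p$. Since $\mathfrak{a}$ is closed under products, it contains $p^{N}$ times the Casimir operator, for some $N \ll 1 + \log_p n$. This operator is the scalar $(\lambda,\lambda+2\rho)$, a positive rational number with numerator $\ll n^2$. So its valuation is $\ll 1+\log_p n$ as well.
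\end{proof}

The next lemma provides the saving of $p^2$ mentioned in the introduction.

\begin{lemma}\label{sym}
Let $p \geq 5$, $H = \SL_2(\Z_p)$, and let $M$ be any $H$-stable lattice in $U = \Sym^r \bar\Q_p^2$.
\begin{enumerate}
\item[(i)] The reduction of $M$ has at most $\dfrac{2r}{p^2-1}+1$ trivial JH factors.
\item[(ii)] $e_N(H,M) \leq \dfrac{4r}{(p-1)^2} + 2\log_p(r+1) + N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The JH factors are those of $P_r = \Sym^r\F_p^2$. Filter $P_r$ by the powers of the invariant $\theta = X^pY - XY^p$. The graded pieces are $P_s/\theta P_{s-p-1}$, for $s = r - i(p+1) \geq 0$. If $s<p$, this is the irreducible module $P_s$. If $s \geq p$, its JH factors are $P_a$ and $P_{p-1-a}$, where $1 \leq a \leq p-1$ and $a \equiv s \bmod (p-1)$, see \cite{Gl} and \cite[Prop. 2.1]{BG}. So each piece has at most one trivial factor, and has one only if $2i \equiv r \bmod (p-1)$. Since $0 \leq i \leq r/(p+1)$, the bound follows.

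(ii) Put $f_i = X^{r-i}Y^i$. The diagonal matrix with Teichm\"uller entries $[z]$, $[z]^{-1}$ multiplies $f_i$ by $[z]^{r-2i}$. Let $\epsilon_c \in \Z_p[H]$ be the idempotent attached to the character $[z]^c$ of the group of these matrices. Let $u^-, u^+ \in H$ be the substitutions $X \mapsto X+Y$ and $Y \mapsto X+Y$. Consider
$$x = 1 - \epsilon_0 + \epsilon_0\, u^+ \epsilon_{-2}\, u^- \epsilon_0.$$
As $p \geq 5$, the idempotent $\epsilon_{-2}$ has augmentation $0$, and hence so does $x$.

Let $I$ be the set of $i$ with $0 \leq i < r$ and $2i \equiv r \bmod (p-1)$. Let $U'$ and $U''$ be spanned by the $f_i$ and the $f_{i+1}$ respectively, for $i \in I$. Then $U'$ has codimension at most $1$ in $\epsilon_0U$. We have
$$u^-f_i = \sum_{j \geq i}\binom{r-i}{j-i}f_j, \qquad u^+f_j = \sum_{i \leq j}\binom{j}{i}f_i.$$
So $\epsilon_{-2}u^-$ maps $\epsilon_0U$ into $U''$, and its restriction $U' \to U''$ is triangular with diagonal entries $r-i$. Similarly $\epsilon_0u^+$ maps $U''$ into $U'$, and is triangular with diagonal entries $i+1$. Thus $x$ is the identity on $(1-\epsilon_0)U$, is zero on $\epsilon_0U/U'$, and has determinant $\prod_{i \in I}(r-i)(i+1)$ on $U'$.

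The set $I$ lies in one residue class mod $(p-1)/2$. So the number of $i \in I$ with $p^k \mid i+1$ is at most $2r/((p-1)p^k) + 1$, and it is zero if $p^k > r$. The same holds for $r-i$. Summing over $k \geq 1$ and applying Lemma~\ref{devissage} (ii), we get the result.
\end{proof}

\section{Torsion and trivial JH factors}\label{sec-key}

We keep the notation $W$, $D$, $n$ and $N_p$ from \S\ref{sec-comb}. We first treat $W$ itself, and then its twists by representations of a single group $K_p$.

\begin{prop}\label{algebraic}
For each $p$, let $M(p)$ be a $K_p$-stable lattice in $W \otimes \bar\Q_p$. Then
$$\sum_p \big( e_\infty(K_p,M(p))\log p + t_p(W) \big) \ll D.$$
\end{prop}

\begin{proof}
By Lemma~\ref{exponent}, $e_\infty(K_p,M(p)) \leq e_{N_p}(H,M(p))$ for any subgroup $H \subset K_p$.

If $p \geq n$ is good, then the reduction of $W$ is irreducible and non-trivial, so the term at $p$ vanishes.

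If $p<n$ is good, take $H = \varphi(\SL_2(\Z_p))$. By Lemmas~\ref{devissage} (i), \ref{weights} (ii) and \ref{sym}, both $e_{N_p}(H,M(p))$ and $t_p(W)$ are $\ll D/p^2 + (D/n)\log_p n$. By Chebyshev's estimate, these primes contribute
$$\ll D\sum_{p<n}\Big(\frac{\log p}{p^2} + \frac{\log n}{n}\Big) \ll D.$$

Finally, let $p$ be one of the finitely many bad primes. Clearly $t_p(W) \leq D$. Let $T$ be a maximal torus of $G$ over $\Q_p$, and take $H = T(\Q_p) \cap K_p$. Choose a $\Q_p$-basis $\{Y_i\}$ of $\mathrm{Lie}\,T$, so small that $\exp Y_i \in H$ and $v(\nu(\exp Y_i)-1) = v(d\nu(Y_i))$ for all $\nu \in X^*(T)$. The map $\nu \mapsto (d\nu(Y_i))_i$ is injective on $X^*(T) \otimes \Q_p$. Hence there is a constant $C$ such that
$$\min_i v(d\nu(Y_i)) \leq C + v(\langle \nu,2\rho^\vee\rangle), \quad \text{for all } \nu.$$
Filtering $W$ by weight lines, Lemmas~\ref{devissage} and \ref{weights} (iii) give
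$$e_{N_p}(H,M(p)) \leq \sum_j \min(N_p, C+v(j)) \ll D. \qedhere$$
\end{proof}

\begin{prop}\label{twist}
Let $\tau$ be a non-trivial irreducible continuous representation of $K_p$ with finite image, and let $M$ be a $K_p$-stable lattice in $W \otimes \tau$. Then $e_\infty(K_p,M) \ll (D \dim\tau)/p$.
\end{prop}

\begin{proof}
Suppose first that the $p$-group $\tau(K_p^+)$ is non-trivial. The elements of order dividing $p$ in its centre form a non-trivial normal subgroup $A$ of $\tau(K_p)$. So $\tau|_A$ is a sum of non-trivial characters $\chi$. Lift generators of $A$ to elements $g_i \in K_p^+$. After enlarging $\sO$, choose $s_i \in \sO$ such that $\sum_i s_i(\chi(g_i)-1)$ has valuation $1/(p-1)$ for every non-trivial $\chi$.

Let $L_\tau$ be a lattice spanned by eigenvectors of $A$. By \eqref{trivial}, the element $x = \sum_i s_i(g_i-1)$ acts on $L_W \otimes L_\tau$, modulo $2p$, as a diagonal matrix whose diagonal entries have valuation $1/(p-1) < v(2p)$. Thus $v(\det x) = (D\dim\tau)/(p-1)$. This does not depend on the lattice, so Lemma~\ref{devissage} (ii) applies.

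Now suppose that $\tau(K_p^+) = 1$. Then $p$ is good, and $\tau$ is a representation of $\sG(\F_p)$. Let $H$ be generated by $\sU(\Z_p)$ and $t = (2\rho^\vee)(1+p) \in K_p^+$. As a representation of $K_p^+$, the space $W \otimes \tau$ is a multiple of $W$. So $e_\infty(K_p,M) \leq e_{N_p}(H,M)$, by Lemma~\ref{exponent}.

A Borel stable flag in $W$ gives an $H$-stable filtration of $W \otimes \tau$ with one graded piece for each degree $j$ of $W$ and each irreducible summand $\tau'$ of $\tau|_{\sU(\F_p)}$. On this piece $\sU(\Z_p)$ acts by $\tau'$, and $t$ acts by $(1+p)^j$. If $\tau'$ is non-trivial, then some element of $\sU(\Z_p)$ acts as a scalar of order $p$, so the piece contributes at most $\dim\tau'/(p-1)$. If $\tau'$ is trivial, it contributes at most $\min(N_p,1+v(j))$. The number of trivial $\tau'$ is bounded, by \eqref{weyl}. Hence, by Lemma~\ref{weights} (iii),
$$e_{N_p}(H,M) \ll \frac{D\dim\tau}{p-1} + D.$$
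Since $\dim\tau \gg p$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We have $\sE(M)=0$ if $\Gamma$ acts trivially. By \eqref{subadd} and the additivity of $t_p$, we may assume that $V$ is irreducible and non-trivial. We must then show that
\begin{equation}\label{goal}
\sum_p \big(\log|(V_p/M_p)^\Gamma| + t_p(V)\big) \ll \dim V.
\end{equation}
If $\Gamma$ has finite image, this follows from Propositions~\ref{finitetors} and \ref{finitetriv}. Otherwise the vectors with finite orbit form a proper subrepresentation, so $V^G=0$. The left side of \eqref{goal} can only increase on restriction to $\Gamma_0$. Using \eqref{subadd} again, we may assume that $\Gamma = \Gamma_0$, that $V$ is irreducible, and that $V^G=0$.

Let $\sigma$ and $F$ be as in \S\ref{va}. If $F=1$, then \eqref{goal} follows from Lemma~\ref{devissage} (i) and Proposition~\ref{algebraic}. So let $F \neq 1$. Any non-trivial normal subgroup of $F$ has no non-zero fixed vector, as $V$ is irreducible. Let $H_p$ be the kernel of $\widehat\Gamma_0 \to K_p$. It acts on $V_p$ through $\sigma$.

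We claim that there are a prime $\ell$ and a non-trivial normal subgroup $F_1$ of $F$ such that $F_1 \subset \sigma(H_p)$ for all $p \neq \ell$. If $\sigma$ is non-trivial on the kernel of $\widehat\Gamma_0 \to K$, let $F_1$ be the image of this kernel, and let $\ell$ be arbitrary. Otherwise $\sigma$ factors through $K$, it is non-trivial on some factor $K_\ell$, and we take $F_1 = \sigma(K_\ell)$. This proves the claim.

Propositions~\ref{finitetors} and \ref{finitetriv}, applied to $F_1$, bound the sum over $p \neq \ell$ in \eqref{goal}. At $\ell$ we have $t_\ell(V) \leq \dim V$. If $\sigma(H_\ell) \neq 1$, then Proposition~\ref{finitetors} for this group bounds the remaining term. If $\sigma(H_\ell)=1$, then $\sigma$ factors through $K_\ell$. All constituents $W \otimes \tau$ of $V \otimes \bar\Q_\ell$ are then as in Proposition~\ref{twist}, so the remaining term is $\ll \dim V \cdot (\log \ell)/\ell$.
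\end{proof}

\section{Counting lattices}\label{sec-count}

Assume \eqref{hyp}, and let $V$ be virtually algebraic of dimension $d$. Let $h_p(V)$ be the number of isomorphism classes of stable lattices in $V_p$. Two stable lattices in $V$ are in the same \emph{genus} if their completions are isomorphic at every prime. We first count the genera, and then the classes in each genus.

\begin{lemma}\label{largep}
There is a constant $C$ such that $h_p(V) = 1$ for all $p > Cd$.
\end{lemma}

\begin{proof}
If $C$ is large, then $p$ is good, prime to $[\Gamma:\Gamma_0]$, and larger than $d+1$. In particular $p$ does not divide the order of $F \subset \GL_d(\Q)$. By Lemma~\ref{weights}, we also have $p \geq n(W)$ for all constituents $W \otimes \tau$ of $V$. As $\sG(\F_p)$ is generated by $p$-elements, $K_p$ and $F$ have no common non-trivial quotient. So $\widehat\Gamma_0$ surjects onto $K_p \times F$, and the distinct constituents have irreducible, pairwise non-isomorphic reductions.

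By the theorems of Wedderburn and Nakayama, the $\sO$-span of $\Gamma_0$ is a product of matrix algebras over $\sO$. Hence the $\Z_p$-span of $\Gamma_0$ is semisimple mod $p$. Let $\Lambda$ be the $\Z_p$-span of $\Gamma$. Every $\Lambda/p\Lambda$-module is semisimple for $\Gamma_0$, and so for $\Gamma$, since the index is prime to $p$. Thus $\mathrm{rad}\,\Lambda = p\Lambda$, and $\Lambda = S$ in the notation of \S\ref{sec-local}. All $S$-stable lattices in $V_p$ are isomorphic.
\end{proof}

In the next two propositions $V$ is irreducible. Then $\Delta = \End_\Gamma V$ is a division algebra of dimension $s \leq d$. We have $\End\, V = \Delta \oplus V'$, where $V'$ is virtually algebraic and has no invariants. The two summands are orthogonal for the trace form.

\begin{prop}\label{genera}
If $V$ is irreducible, then $\sum_p \log h_p(V) \ll d^2$.
\end{prop}

\begin{proof}
Any finite family of stable lattices in the $V_p$, for distinct $p$, comes from a stable lattice in $V$. So the groups $\sE(\End\, L_p)$ have bounded order, by Theorem~\ref{key} (i), and we may choose one $L \subset V$ which maximizes this order at every $p \leq Cd$. The exponent $a$ in Theorem~\ref{local} is at most $t_p(\End\, V) = s + t_p(V')$. By that theorem and Lemma~\ref{largep},
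$$\sum_p \log h_p(V) \leq \log 16\sum_{p \leq Cd}\big(s + t_p(V')\big) + \log|\sE(\End\, L)|.$$
The right hand side is $\ll d^2$, by Theorem~\ref{key}.
\end{proof}

\begin{prop}\label{genus}
If $V$ is irreducible, then each genus contains $\exp(O(d^2))$ isomorphism classes.
\end{prop}

\begin{proof}
Fix $L$ in the genus, and put $\go = \End_\Gamma(L)$. Let $\mathrm{Tr}$ and $\mathrm{N}$ be the regular trace and norm of $\Delta$ over $\Q$. Write $\Delta \otimes \R$ as a product of matrix algebras over the reals, complexes or quaternions, and put $\|x\|^2 = \mathrm{Tr}(xx^*)$, where $*$ is the conjugate transpose. Then $|\mathrm{N}x| \leq (\|x\|^2/s)^{s/2}$. By Minkowski's theorem, every lattice $J \subset \Delta$ contains an $x \neq 0$ with $|\mathrm{N}x| \leq \covol(J)$.

We first bound $Q = \covol(\go)$. Its square is the absolute discriminant of $\go$ for $\mathrm{Tr}$. This is at most the absolute discriminant for the trace on $V$, which equals $(d/s)\mathrm{Tr}$. The latter discriminant is the order of the cokernel of $\go \to \Hom(\go,\Z)$. As $\End\, L$ is unimodular for the trace form and $\go$ is saturated in it, there is an exact sequence of $\Gamma$-modules
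$$0 \to V' \cap \End\, L \to \End\, L \to \Hom(\go,\Z) \to 0.$$
Taking cohomology, the cokernel embeds in $\sE(V' \cap \End\, L)$. So $\log Q \ll d^2$, by Theorem~\ref{key} (i).

Let $L'$ be in the genus of $L$, say $L'_p = y_pL_p$ with $y_p \in \Delta_p^\times$. The lattice $J = \Hom_\Gamma(L',L)$ has completions $\go_py_p^{-1}$, so its covolume is $Q\prod_p|\mathrm{N}y_p|_p$. Replace $L'$ by $xL'$, with $x \in J$ as above. We then have
$$y_p \in \go_p \quad \text{and} \quad \prod_p [\go_p : y_p\go_p] \leq Q,$$
and $L'$ is determined by the ideals $y_p\go_p$. For distinct principal ideals $y\go_p \subset \go_p$ of finite index, the sets $y\go_p^\times$ are disjoint, of volume $\vol(\go_p^\times)/[\go_p:y\go_p]$. By \eqref{units}, the sum of $[\go_p:y\go_p]^{-1}$ over these ideals is at most $(1-1/p)^{-s}$. So the number of classes in the genus is at most
$$Q\prod_{p \leq Q}(1-1/p)^{-s} \leq Q\,(C\log 2Q)^{d},$$
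by Mertens' theorem. This is $\exp(O(d^2))$.
\end{proof}

The lower bounds all come from the following observation.

\begin{lemma}\label{lower}
Let $L$ be a $\Gamma$-lattice of rank $d$, over $\Z$ or $\Z_p$. Suppose that $\Gamma$ acts on $L/pL$ through a group of order at most $b$, and that $\End_\Gamma(L)$ has rank $s$. Put $m = \lceil d/b^2 \rceil$. Then the stable lattices between $pL$ and $L$ fall into at least $p^{\lfloor m^2/4\rfloor - 2s}$ isomorphism classes.
\end{lemma}

\begin{proof}
The finite group has at most $b$ simple modules over $\F_p$, and their injective hulls have dimension at most $b$. As $L/pL$ embeds in the injective hull of its socle, some simple module occurs in the socle at least $m$ times. So $L/pL$ has at least as many submodules as $\F_p^m$ has subspaces, which is at least $p^{\lfloor m^2/4\rfloor}$.

Let $f : L' \to L''$ be an isomorphism between two of the corresponding lattices. Then $pf \in \End_\Gamma(L)$, and $L'' = f(L') + pL$ is determined by $L'$ and the class of $pf$ modulo $p^2\End_\Gamma(L)$. So an isomorphism class contains at most $p^{2s}$ of these lattices.
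\end{proof}

\begin{proof}[Proof of Theorem~\ref{classno}]
(i) For irreducible $V$, combine Propositions~\ref{genera} and \ref{genus}. Let $V = V_1 \oplus V_2$, of dimensions $d_1$ and $d_2$. A stable lattice in $V$ is an extension of a stable lattice $L_2 \subset V_2$ by a stable lattice $L_1 \subset V_1$. The extension splits over $\Q$, so its class lies in $\sE(\Hom(L_2,L_1))$. By Theorem~\ref{key} (i),
$$\log h(V) \leq \log h(V_1) + \log h(V_2) + Cd_1d_2.$$
The result follows by induction on the length of $V$.

(ii) Fix a good prime $p$ with $\Gamma \subset \sG(\Z_p)$. Choose a stable lattice $L \subset V$ such that $L_p$ is a representation of the group scheme $\sG_{\Z_p}$. Then $\Gamma$ acts on $L/pL$ through $\sG(\F_p)$. Suppose that $G$ splits over a number field of degree $f$. Then $V$ embeds in the restriction of scalars of an absolutely irreducible representation over this field. So $V \otimes \bar\Q$ has length at most $f$, and $s \leq f^2$. Now apply Lemma~\ref{lower}.
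\end{proof}

\begin{proof}[Proof of Corollary~\ref{schur}]
The group $\Gamma = \SL_n(\Z) \cap H$ satisfies \eqref{hyp}, and it acts absolutely irreducibly on $V = S_\lambda(\Q^n)$. So two $H$-stable lattices in $V_p$ are isomorphic, for $\Gamma$ or for $H$, if and only if they are proportional. The upper bound follows from $h_p(V) \leq h(V)$. The lower bound is Lemma~\ref{lower}, with $b = |\GL_n(\F_p)|$ and $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\Gamma$ is finitely presented and virtually torsion free. By Margulis' arithmeticity theorem \cite[Ch. IX]{Ma}, a subgroup of finite index is isomorphic to an arithmetic subgroup $\Gamma'$ of a simply connected, almost $\Q$-simple group $G$ of real rank at least $2$. So \eqref{hyp} holds, and we may take $\Gamma'$ normal in $\Gamma$. By his superrigidity theorem \cite[Ch. VIII, Thm. B]{Ma}, every finite dimensional representation $V$ of $\Gamma$ over $\Q$ is virtually algebraic.

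In particular all these representations are semisimple, so $H^1(\Gamma,\End\, V) = 0$. By Weil's rigidity theorem \cite{We}, the orbit of $V$ in $\Hom(\Gamma,\GL_d(\bar\Q))$ is open, so its closure is an irreducible component. Non-isomorphic $V$ have distinct orbits, by the Noether--Deuring theorem. A finite presentation defines this variety by $O(d^2)$ equations of bounded degree, in the entries of the generators and of their inverses. By B\'ezout's inequality there are $\exp(O(d^2))$ possibilities for $V$. Theorem~\ref{classno} (i) now gives the upper bound.

For $k \geq 1$, let $V_k$ be the irreducible representation of $G$ over $\Q$ having a constituent of highest weight $k\rho$. Its dimension is within a bounded factor of $(k+1)^w$, where $w$ is the number of positive roots. Take a lattice in $V_k$ as in the proof of Theorem~\ref{classno} (ii), and induce it from $\Gamma'$ to $\Gamma$. The result has rank $d_k = [\Gamma:\Gamma']\dim V_k$, has no invariants, and satisfies the hypotheses of Lemma~\ref{lower} with $b$ and $s$ bounded. So for large $k$ there are at least $\exp(c\,d_k^2)$ non-isomorphic $\Gamma$-lattices $L$ of rank $d_k$ with $L^\Gamma=0$.

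Given a large $d$, choose $k$ with $d \ll d_k \leq d$. The lattices $L \oplus \Z^{d-d_k}$ remain non-isomorphic, since $L$ is recovered by intersecting with the sum of the non-trivial rational constituents. This gives the lower bound.
\end{proof}

\end{document}
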